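\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\tilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\kh}{\hat\kappa}

\title{Inverting Sparse and Power Law Matrices in Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One linear system with an $n\times n$ matrix that has $m$ nonzero entries can be solved in $\Ot(nm)$ time. No such bound is known for the whole inverse. We show that, under a deterministic condition on the spectrum, all $n$ columns of the inverse can be obtained in this time.

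First, we invert a real matrix to inverse polynomial accuracy in $\Ot(\kb\, nm)$ time, where $\kb$ is the \emph{average}, rather than the maximum, of the ratios $\sigma_{\max}/\sigma_j$ of its singular values. For every symmetric matrix $A$, the value of $\kb$ for $A-zI$ is polylogarithmic for $99\%$ of the shifts $z\in[-\|A\|,\|A\|]$. It is also polylogarithmic after a random perturbation of the diagonal. For $m=\Ot(n)$ this gives the optimal time $\Ot(n^2)$, with no assumption on the graph of the matrix and without fast matrix multiplication.

Second, under a weighted form of the same condition, we replace $nm$ by $n^{o(1)}\sum_i i\,d_i$, where $d_1\ge\dots\ge d_n$ are the numbers of nonzero entries in the rows. On power law bounded networks this is $n^{2+o(1)}$ for every exponent $\alpha\ge 3/2$, although such networks may have $n^{4/3}$ edges. The same time suffices for determinants and spectral projectors. With no spectral assumption, it also suffices for transitive closure and all-pairs shortest paths.
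\end{abstract}

\section{Introduction}

Brach, Cygan, Łącki and Sankowski~\cite{BCLS} proposed to explain the good behavior of algorithms on real networks by deterministic properties of the input. They defined power law bounded (PLB) graphs and gave faster algorithms for many problems on them. Several of these problems, including transitive closure, determinant and matrix inverse, are governed by two classical bounds: $nm$ for sparse inputs and $n^\omega$ for dense ones. Brach et al.\ improved on both when the exponent $\alpha$ of the power law lies between $1$ and $2$. They asked for more properties that make typical inputs easy, and for faster algorithms for the eigenproblem.

Two gaps remain. The first concerns $\alpha>2$, which covers most of the networks measured in~\cite{BCLS}. These graphs have nearly linear size, so one hopes to invert their matrices in about $n^2$ time, the size of the output. However, the class includes all bounded degree expanders. On these, elimination produces a dense matrix of linear dimension, and a separate iterative solve for each column may take cubic time in total. This is the general problem of sparse matrix inversion. The second gap concerns $\alpha<2$, where all bounds of~\cite{BCLS} exceed $n^2$ by a polynomial factor.

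We address both gaps with one idea. The columns of the inverse of a symmetric matrix are also its rows. Hence, once $r$ columns are known, we know $r$ coordinates of every other column. In a random basis, these coordinates cancel the effect of roughly $r$ smallest singular values, so the next $r$ columns are cheaper to compute. If the known columns include those of the vertices of highest degree, then the edges among these vertices need never be read again. Thus each round doubles the number of known columns, and the cost of a column falls fast enough to pay for the doubling.

\subsection{Our Results and Related Work}

In this overview matrices have norm at most $1$ and polynomially bounded inverses, and the error is inverse polynomial. Numbers have polylogarithmic length, so the bounds also count bit operations. Singular values are ordered as $\sigma_1\le\dots\le\sigma_n$.

\paragraph{Matrix Inverse}
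A single sparse system can be solved with $\Ot(nm)$ operations over a finite field~\cite{Wiedemann}. Over the reals, Peng and Vempala~\cite{PV} were the first to beat $n^\omega$ in bit complexity, and Kelner~\cite{Kelner} recently reached $\Ot(nm)$. For the explicit inverse with $m=\Ot(n)$, block Krylov methods give $O(n^{2.28})$~\cite{EGGSV} and $O(n^{2.2131})$~\cite{CK} operations over finite fields. These exponents improve with the bounds for matrix multiplication, but stay above $2$ unless $\omega=2$. Over the reals, the standard options are dense inversion in $\Ot(n^\omega)$ time~\cite{DDH} and $n$ separate solves in $\Ot(nm\min(\kappa,n))$ time, where $\kappa=1/\sigma_1$.

Our main result (Theorem~\ref{thm:sparse}) computes the inverse in time
\[
\Ot(\kb\,nm),\qquad\text{where}\quad \kb=\frac1n\sum_{j=1}^n\frac1{\sigma_j}.
\]
For example, if $\sigma_j\approx j/n$, then $\kappa\approx n$ but $\kb\approx\ln n$. For $m=\Ot(n)$, separate solves then take cubic time and our algorithm takes $\Ot(n^2)$. At an extra cost of $\Ot(r^\omega)$, the $r$ smallest singular values can be left out of the average. So $n^{2/\omega}$ outliers cost nothing.

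The example is typical in a precise sense. Take \emph{any} symmetric matrix, and either shift it by a random multiple of the identity or perturb its diagonal at random. Then $\kb$ is polylogarithmic with probability $0.99$ (Theorem~\ref{thm:random}). In particular, the resolvent $(A-zI)^{-1}$ of every sparse symmetric matrix can be computed in $\Ot(n^2)$ time at most points $z$, including points in the midst of the spectrum. To our knowledge, no bound of $n^{2+o(1)}$ was known for these problems.

\paragraph{Power Law Matrices}
Let $g=1+(\omega-2)(\alpha-1)$. For symmetric PLB matrices with $1<\alpha<2$, Brach et al.\ compute determinants and solve linear systems over finite fields with exponent $1+(\omega-1)/g$.\footnote{They also state an extension to the explicit inverse. Their argument leaves the inverse of the sparse block as a product of dense matrices, and we do not see how to expand it in the stated time.} For real matrices that satisfy a weighted version of our spectral condition, we compute the entire inverse in time $n^{e(\alpha)+o(1)}$, where
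\begin{equation}\label{eq:e}
e(\alpha)=\max\{2,\ \omega/g\}
\end{equation}
(Theorem~\ref{thm:degree} and Corollary~\ref{cor:plb}). This exponent is smaller for all $1<\alpha<2$, and it equals $2$ for all $\alpha\ge3/2$. For $\alpha=3/2$ and $\omega=2.372$ the earlier exponent is $2.157$. Both random models above satisfy the weighted condition.

\paragraph{Eigenproblem and Determinant}
In the same time we compute the projector onto the eigenvectors with negative eigenvalues, the exact number of these eigenvalues, and the determinant (Corollary~\ref{cor:eigen}). So the spectrum of every symmetric PLB matrix with $\alpha\ge3/2$ can be split at a random threshold in $n^{2+o(1)}$ time.

\paragraph{Transitive Closure and Shortest Paths}
Here no spectral condition is needed. We compute the transitive closure of a PLB graph in time $n^{e(\alpha)+o(1)}$, and all distances in time $n^{2+o(1)}$ when $\alpha\ge3/2$ (Theorem~\ref{thm:tc}). For $\alpha<2$ this improves the transitive closure bound of~\cite{BCLS}, although we assume a power law for total degrees and they need it only for out-degrees. A smaller exponent for any $\alpha<3/2$ would beat $\min(nm,n^\omega)$ for general graphs at the density where the two bounds meet.

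\paragraph{Earlier Techniques}
Distances to a set of hubs are reused in~\cite{UY,Zwick}, and searches are pruned in order of degree in~\cite{AIY}. The recurrences of Takahashi, Fagan and Chen~\cite{TFC} reuse computed entries of the inverse, but need a triangular factorization. Gower and Richtárik~\cite{GR} invert matrices by sketching, with rates that depend on the smallest singular value.

Dereziński and Sidford~\cite{DS} solve single systems in time governed by averages of $\sigma_j/\sigma_1$. Their averages discount \emph{large} outlying singular values, whereas ours discounts small ones. The solver in Section~\ref{sec:heavy} is a regularized preconditioning chain in their sense. Our two preliminary lemmas are standard, and Theorem~\ref{thm:random} follows Wegner's estimate~\cite{Wegner}. The new ingredients are the doubling scheme of Lemma~\ref{lem:main} and a scaling by degree rank that makes it compatible with hubs.

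\paragraph{Limitations}
We do not invert every sparse matrix in almost quadratic time. If a constant fraction of the singular values is polynomially small, then $\kb$ is polynomially large, and a power law alone does not exclude this. The method does not work over finite fields. We have not measured the spectral condition on real data.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model and proves two tools. Section~\ref{sec:def} defines our conditions and verifies them in the random models. Section~\ref{sec:tc} presents the main idea in its simplest form, for path problems. Section~\ref{sec:alg} contains the algebraic algorithms.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $\|\cdot\|$ is the Euclidean or spectral norm, and $\preceq$ is the positive semidefinite order. We write $M+\rho$ for $M+\rho I$. The notation $\Ot$ hides powers of $\log n$, and we assume $m\ge n$.

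Fix a constant $c$. To \emph{compute} a real matrix means to find it with error at most $n^{-c}$, with probability at least $1-n^{-c}$. Exponents written as $O(1)$ may depend on $c$. Input entries can be read to polylogarithmically many bits. A procedure for a matrix $L$ is \emph{$\eta$-accurate} if on every input $x$ it returns $y$ with $\|y-Lx\|\le\eta\|x\|$. We always have $\log(1/\eta)=O(\log^2n)$.

Let $\omega\in(2,3]$ be any constant larger than the exponent of matrix multiplication. One may take $\omega=2.372$~\cite{ADW}, or any $\omega>9/4$ by the recent preprint~\cite{OAI}. Matrices of order $q\le n^{O(1)}$ and norm $n^{O(1)}$ can be multiplied to accuracy $\eta$ in $\Ot(q^\omega)$ time. They can be inverted in the same time if the inverse has norm $n^{O(1)}$~\cite{DDH}.

The first tool is the second-order Richardson iteration~\cite{GV}.

\begin{lemma}\label{lem:iter}
Let $B,P$ be positive definite with $P/K^2\preceq B\preceq P$, where $K\ge2$ and $K,\|P\|,\|P^{-1}\|\le n^{O(1)}$. Then $B^{-1}$ has an $\eta$-accurate procedure that makes $O(K\log(n/\eta))$ calls to $(\eta/n^{O(1)})$-accurate procedures for $B$ and $P^{-1}$, and spends $\Ot(n)$ further time per call.
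\end{lemma}

\begin{proof}
Scale the input $b$ to have norm about $1$. Put $\sqrt\beta=(K-1)/(K+1)$ and $x_{-1}=x_0=0$, and iterate
\[
x_{t+1}=x_t+(1+\sqrt\beta)^2P^{-1}(b-Bx_t)+\beta(x_t-x_{t-1})+\xi_t ,
\]
where $\xi_t$ is the error of the calls and of rounding. The vectors $e_t=x_t-B^{-1}b$ satisfy $e_{t+1}=Qe_t-\beta e_{t-1}+\xi_t$, with $Q=1+\beta-(1+\sqrt\beta)^2P^{-1}B$. The matrix $Q$ is self-adjoint for the norm $\|x\|_P=(x^TPx)^{1/2}$, and its spectrum lies in $[-2\sqrt\beta,2\sqrt\beta]$.

Define $U_{-1}=0$, $U_0=I$ and $U_{t+1}=QU_t-\beta U_{t-1}$. Then $\beta^{-t/2}U_t$ is a Chebyshev polynomial of the second kind in $Q/(2\sqrt\beta)$, so $\|U_t\|_P\le(t+1)\beta^{t/2}$. Since $e_t=(U_t-\beta U_{t-1})e_0+\sum_{s<t}U_{t-1-s}\xi_s$, we get
\[
\|e_t\|_P\le(2t+1)\beta^{t/2}\|e_0\|_P+K^2\max_{s<t}\|\xi_s\|_P .
\]
Let the calls and the rounding have accuracy $\eta'=\eta/n^{C}$, for a large constant $C$. By induction $\|x_t\|\le n^{O(1)}$ and $\|\xi_t\|\le n^{O(1)}\eta'$, with exponents independent of $C$ and $t$. Finally, $\beta^{t/2}\le e^{-2t/(K+1)}$.
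\end{proof}

Let $n$ be a power of two, and let $W$ be the $\pm1$ Walsh--Hadamard matrix with its columns multiplied by independent random signs. A \emph{sketch with $k$ rows} is a matrix $S$ made of $k$ independent uniformly chosen rows of $W$, divided by $\sqrt k$~\cite{AC}. We have $\|S\|\le\sqrt n$, and both $S$ and $S^T$ can be applied in $\Ot(n+k)$ time. The second tool is a form of ridge leverage score sampling~\cite{AM}.

\begin{lemma}\label{lem:sketch}
Let $M\succeq0$, $\rho>0$ and $d\ge\max\{1,\ \rho^2\tr(M+\rho^2)^{-1}\}$. For a suitable $k=O(d\log^2n)$, a sketch with $k$ rows satisfies, with probability at least $1-n^{-c-1}$,
\[
\tfrac12(M+\rho^2)\preceq M+\rho^2S^TS\preceq\tfrac32(M+\rho^2).
\]
\end{lemma}

\begin{proof}
Let $\Phi=\rho(M+\rho^2)^{-1/2}$, so that $\|\Phi\|\le1$ and $\tr\Phi^2\le d$. Fix an orthonormal eigenbasis $u_1,\dots,u_n$ of $M$. By Hoeffding's inequality and a union bound, $\langle w,u_j\rangle^2=O(\log n)$ for all $j$ and all rows $w$ of $W$, except with probability $n^{-c-1}/2$. Fix signs for which this holds. Then $\|\Phi w\|^2=O(d\log n)$ for every row $w$. If $w_1,\dots,w_k$ are the chosen rows, then
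\[
(M+\rho^2)^{-1/2}(M+\rho^2S^TS)(M+\rho^2)^{-1/2}=\sum_{t=1}^k\frac{I-\Phi^2+\Phi w_tw_t^T\Phi}{k}.
\]
The summands are independent, positive semidefinite, and of norm at most $R=O(d\log n/k)$. Their sum has expectation $I$. By the matrix Chernoff bound~\cite[Theorem 1.1]{Tropp}, its spectrum lies in $[1/2,3/2]$ except with probability $2n\exp(-1/(12R))$.
\end{proof}

\section{Power law bounded and spectrally bounded matrices}\label{sec:def}

The graph of a symmetric matrix has an edge for each pair of nonzero off-diagonal entries. We number the vertices so that $d_1\ge\dots\ge d_n$, where $d_i$ is one plus the degree of vertex $i$. In a directed graph we count both incoming and outgoing arcs. Put
\[
D(r)=n^2+\sum_{i>r}i\,d_i .
\]

A graph is \emph{PLB} with parameters $\alpha>1$ and $t\ge0$~\cite{BCLS} if, for every integer $j\ge0$, the number of vertices with degree in $[2^j,2^{j+1})$ is at most
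\[
c_1n(t+1)^{\alpha-1}\sum_{2^j\le k<2^{j+1}}(k+t)^{-\alpha}.
\]
We treat $c_1$ and $\alpha$ as constants and, as in~\cite{BCLS}, assume $t=n^{o(1)}$.

\begin{lemma}\label{lem:plb}
In a PLB graph with $\alpha\ge3/2$ we have $D(0)=n^{2+o(1)}$. If $\alpha<3/2$ and $r=\lceil n^{1/g}\rceil$, then $D(r)+r^\omega\le n^{e(\alpha)+o(1)}$.
\end{lemma}

\begin{proof}
Summing the definition over $j$ shows that $O(n(t+1)^{\alpha-1}k^{1-\alpha})$ vertices have degree at least $k$~\cite[Section 3]{BCLS}. Hence $d_i=O((t+1)(n/i)^p)$, where $p=1/(\alpha-1)$. If $\alpha\ge3/2$, then $p\le2$ and $\sum_i i(n/i)^p=O(n^2\log n)$. Otherwise $p>2$, and $\sum_{i>r}i(n/i)^p=O(r^2(n/r)^p)=O(r^\omega)$, because $n/r\le r^{(\omega-2)(\alpha-1)}$.
\end{proof}

Our spectral condition assigns a condition number to each vertex. We write $|H|=(H^2)^{1/2}$.

\begin{definition}
Let $H$ be symmetric and nonsingular, with $\|H\|\le1$. The \emph{local condition number} of vertex $i$ is $\kappa_i=(|H|^{-1})_{ii}$. We put
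\[
\kb(H)=\frac1n\sum_{i=1}^n\kappa_i=\frac1n\sum_{j=1}^n\frac1{\sigma_j},\qquad \kh(H)=\sum_{i=1}^n\frac{\kappa_i}{i}.
\]
A family of matrices is \emph{spectrally bounded} if $\kh=n^{o(1)}$.
\end{definition}

Thus $\kb$ gives every vertex the same weight, whereas $\kh$ gives about the same weight to every block $[2^j,2^{j+1})$ of the degree order. We have $1\le\kb\le\kh$ and $\|H^{-1}\|\le n\kb$. A nonsymmetric matrix $A$ is handled through $\left[\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right]$. This matrix has each singular value of $A$ twice, and its inverse contains $A^{-1}$.

\begin{lemma}\label{lem:scale}
Let $\Omega=\operatorname{diag}(\sqrt1,\dots,\sqrt n)$ and $N=\Omega H\Omega$. Then $\sum_j1/\sigma_j(N)\le\kh(H)$, and the leading $s\times s$ block of $N$ has norm at most $s$.
\end{lemma}

\begin{proof}
Write $H^{-1}=H_+-H_-$, where $H_\pm\succeq0$ and $H_++H_-=|H|^{-1}$. By the triangle inequality, the nuclear norm of $N^{-1}=\Omega^{-1}H^{-1}\Omega^{-1}$ is at most $\tr(\Omega^{-1}|H|^{-1}\Omega^{-1})=\kh(H)$. The leading blocks of $H$ and $\Omega$ have norms at most $1$ and $\sqrt s$, which gives the second claim.
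\end{proof}

\subsection{Relation to random models}

The next theorem makes no assumption on the graph or on the nonzero entries of $A$.

\begin{theorem}\label{thm:random}
Let $A$ be symmetric with $\|A\|\le1/2$, and let $\mathcal I\subseteq[-1/2,1/2]$ be an interval of length $\gamma$. Let $H=A-\operatorname{diag}(z_1,\dots,z_n)$, where either
(a) all $z_j$ equal one uniformly random point of $\mathcal I$, or
(b) the $z_j$ are independent and uniform in $\mathcal I$.
Then, with probability at least $1-\delta$, the matrix $H$ is nonsingular and
\[
\kb(H)\le\kh(H)=O\Big(\frac{\log n}{\gamma\delta}\log\frac n{\gamma\delta}\Big).
\]
\end{theorem}

\begin{proof}
For $y>0$ let $F_y=y(H^2+y^2)^{-1}=\operatorname{Im}(H-\mathrm iy)^{-1}$. We claim that $\mathbb E(F_y)_{jj}\le\pi/\gamma$ for every $j$.

In case (a), $(F_y)_{jj}$ is a convex combination of the functions $y/((\lambda-z)^2+y^2)$, where $\lambda$ ranges over the eigenvalues of $A$. Each of them has integral $\pi$ over $z\in\mathbb R$. In case (b), the Schur complement formula gives $((H-\mathrm iy)^{-1})_{jj}=1/(w-z_j)$, where $w$ does not depend on $z_j$ and $\operatorname{Im}w\le-y$. The imaginary part of this function of $z_j$ is positive and again has integral $\pi$. The claim follows.

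Let $y_0=\gamma\delta/(4\pi n)$. If $\sigma_1(H)\le y_0$, then $\tr F_{y_0}\ge1/(2y_0)$. By Markov's inequality this has probability at most $\delta/2$. Otherwise every eigenvalue $x$ of $H$ satisfies $y\le|x|<2y$ for some $y$ in the set $\mathcal Y=\{y_0,2y_0,4y_0,\dots\}\cap(0,1]$. For this $y$ we have $1/|x|\le4y/(x^2+y^2)$. Therefore $|H|^{-1}\preceq4\sum_{y\in\mathcal Y}F_y$, and
\[
\kh(H)\le4\sum_{y\in\mathcal Y}\sum_j\frac{(F_y)_{jj}}{j} .
\]
The right side has expectation $O(|\mathcal Y|\log n/\gamma)$. A second application of Markov's inequality ends the proof.
\end{proof}

\section{Transitive Closure and Shortest Paths}\label{sec:tc}

In path problems, the rows and columns already computed let later searches skip the arcs among earlier vertices.

\begin{theorem}\label{thm:tc}
For every $0\le r\le n$, the transitive closure of a directed graph can be found deterministically in $O(D(r))+\Ot(r^\omega)$ time. For nonnegative arc lengths, all distances can be found in $O(D(0)+n^2\log n)$ time. On PLB graphs this gives $n^{e(\alpha)+o(1)}$ time for transitive closure and, if $\alpha\ge3/2$, $n^{2+o(1)}$ time for distances.
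\end{theorem}

\begin{proof}
Call the vertices $1,\dots,r$ hubs. From each hub, run a search that uses only arcs with a non-hub endpoint, and record the hubs reached. Add the original arcs between hubs, and compute the closure of the resulting graph on $r$ vertices by fast matrix multiplication. A path between hubs splits at its hubs into pieces of these two kinds, so this gives reachability among the hubs. The searches take $O(r(n+\sum_{i>r}d_i))=O(D(r))$ time.

Now process $j=1,\dots,n$, and let $q=\max(r,j-1)$. When $j$ is processed, reachability between $j$ and each of $1,\dots,q$ is known in both directions. To find row $j$, start a search from $j$ and from all vertices in $\{1,\dots,q\}$ that $j$ reaches. Follow only arcs whose head is larger than $q$. This is correct, because a path from $j$ uses only such arcs after its last vertex in $\{1,\dots,q\}\cup\{j\}$. Column $j$ is found in the same way in the reversed graph.

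With sorted adjacency lists, step $j$ takes $O(n+\sum_{i>q}d_i)$ time. An index $i>r$ contributes to exactly $i$ steps, so the total is $O(D(r))$.

For distances take $r=0$ and use Dijkstra's algorithm with Fibonacci heaps, with the known distances as initial labels. The bounds for PLB graphs follow from Lemma~\ref{lem:plb}.
\end{proof}

Suppose that for some $\alpha<3/2$ and $\epsilon>0$, transitive closure on PLB graphs took $O(n^{e(\alpha)-\epsilon})$ time. Take any directed graph with $r$ vertices and degrees at most $k=r^{\omega-2}$, and add isolated vertices until there are $n=\lceil rk^{\alpha-1}\rceil=\lceil r^g\rceil$ vertices. The result is PLB with $t=0$ and $c_1=2^\alpha$, because $r\le n2^{j(1-\alpha)}$ whenever $2^j\le k$. Its closure would be found in $O(r^{\omega-\epsilon})$ time, while graph searches and matrix multiplication both give $r^\omega$.

\section{Algebraic Algorithms}\label{sec:alg}

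\subsection{Doubling the Known Part of the Inverse}

Throughout this subsection $n=2^\ell$, and $N$ is a symmetric $n\times n$ matrix with $\|N\|\le n$ and $\|N^{-1}\|\le n^{O(1)}$. For every $\rho>0$ we are given a \emph{splitting} $N=N_\rho+E_\rho$. Here $E_\rho$ is symmetric, vanishes outside the first $\lfloor\rho\rfloor$ rows and columns, and satisfies $\|E_\rho\|\le\rho$. It will hold the entries between hubs. For Theorem~\ref{thm:sparse} the reader may take $E_\rho=0$.

Let $M_\rho=N_\rho^2+\rho^2$. Since $\|N_\rho x\|^2\le2\|Nx\|^2+2\rho^2\|x\|^2$, and the same holds with $N$ and $N_\rho$ exchanged, we have
\begin{equation}\label{eq:equiv}
\tfrac13(N^2+\rho^2)\preceq M_\rho\preceq3(N^2+\rho^2).
\end{equation}
Let $T(\rho)\ge n$ bound the time of $\eta$-accurate procedures for $N_\rho$ and $M_\rho^{-1}$, where $\eta=2^{-C\log^2n}$ and $C$ is a large constant.

\begin{lemma}\label{lem:main}
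Let $r=2^a\le n/2$ and $1\le\Theta\le n^{O(1)}$, and suppose that $\sum_{j>r}1/\sigma_j(N)\le\Theta$. Then $N^{-1}$ can be computed in time
\[
\Ot\Big(r^\omega+\sum_{i=a}^{\ell-1}2^i\,T(2^i/\Theta)\Big).
\]
\end{lemma}

\begin{proof}
Let $G=N^{-1}$. For $a\le i<\ell$ put $\rho_i=2^i/\Theta$, and write $N_i,E_i,M_i$ for the matrices that correspond to $\rho_i$. Note that $E_i$ has at most $2^i$ nonzero columns.

\emph{The sketches.} We have $\rho^2/(\sigma^2+\rho^2)\le\min(1,\rho/(2\sigma))$ for all $\sigma>0$. Together with~\eqref{eq:equiv}, this gives
\[
\rho_i^2\tr M_i^{-1}\le3\sum_j\frac{\rho_i^2}{\sigma_j(N)^2+\rho_i^2}\le3\Big(r+\frac{\rho_i\Theta}2\Big)\le5\cdot2^i .
\]
Draw a sketch $S_i$ with $O(2^i\log^2n)$ rows, and let
\[
B_i=N_i^2+\rho_i^2S_i^TS_i .
\]
By Lemma~\ref{lem:sketch}, with probability at least $1-n^{-c}$ we have $\frac12M_i\preceq B_i\preceq\frac32M_i$ for all $i$. We assume this from now on. Lemma~\ref{lem:iter} with $P=\frac32M_i$ and $K=2$ then applies $B_i^{-1}$ to a vector in $\Ot(T(\rho_i))$ time.

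\emph{The recurrence.} At the start of round $i$ the algorithm holds
\[
X_i=GS_i^T\qquad\text{and}\qquad Y_i=GE_i .
\]
Both have $\Ot(2^i)$ nonzero columns. Let $R$ be any matrix with $n$ rows, and let $Z=GR$. Because $G$ and $E_i$ are symmetric,
\[
S_iZ=X_i^TR\qquad\text{and}\qquad N_iZ=R-E_iZ=R-Y_i^TR .
\]
Multiply the first equation by $\rho_i^2S_i^T$ and the second by $N_i$, and add them. This yields the key identity
\begin{equation}\label{eq:key}
GR=B_i^{-1}\Big(N_i\,(R-Y_i^TR)+\rho_i^2\,S_i^TX_i^TR\Big).
\end{equation}
We denote the right side by $\textsc{Extend}_i(R)$. Algorithm~\ref{alg:inv} uses it to pass from one round to the next. In exact arithmetic the algorithm is correct, as $E_{i+1}=E_i+(N_i-N_{i+1})$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Draw $S_a,\dots,S_{\ell-1}$ and compute $X_a,Y_a$ by the Woodbury formula
\For{$i:=a,\dots,\ell-2$}
  \State $X_{i+1}:=\textsc{Extend}_i(S_{i+1}^T)$
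  \State $Y_{i+1}:=Y_i+\textsc{Extend}_i(N_i-N_{i+1})$
\EndFor
\State \Return $\textsc{Extend}_{\ell-1}(I)$
\end{algorithmic}
\caption{Inversion by doubling}\label{alg:inv}
\end{algorithm}

\emph{The cost of a round.} In round $i$ the argument $R$ is $S_{i+1}^T$, $N_i-N_{i+1}$ or $I$. In each case it has $\Ot(2^i)$ nonzero columns, and only these are processed. The products $X_i^TR$ and $Y_i^TR$ need no dense multiplication. We apply $R^T$ to the $\Ot(2^i)$ nonzero columns of $X_i$ and $Y_i$, and transpose the result. Each application is a sketch, a product with $N_i$ and one with $N_{i+1}$, or a copy. After that, each column of~\eqref{eq:key} needs one application of each of $N_i$, $S_i^T$ and $B_i^{-1}$. Summing over the rounds gives the second term of the claimed bound.

\emph{The initial step.} Let $s=\lfloor\rho_a\rfloor\le r$, and let $J$ consist of the first $s$ columns of $I$. Then $E_a=JFJ^T$ for an $s\times s$ matrix $F$. Expanding $(N_a+E_a)^2$ gives
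\[
N^2=B_a+V\Gamma V^T,\qquad V=\begin{bmatrix}S_a^T&J&N_aJ\end{bmatrix},\qquad
\Gamma=\begin{bmatrix}-\rho_a^2I&0&0\\0&F^2&F\\0&F&0\end{bmatrix}.
\]
The matrix $Q=I+\Gamma V^TB_a^{-1}V$ has order $\Ot(r)$. Its inverse is $I-\Gamma V^TN^{-2}V$, which has norm $n^{O(1)}$. By the Woodbury formula,
\[
GR=N^{-2}(NR)=B_a^{-1}\big(I-VQ^{-1}\Gamma V^TB_a^{-1}\big)\big(N_aR+JFJ^TR\big).
\]
We form $Q$, invert it, and evaluate this expression for $R=[\,S_a^T\ \ JF\,]$. This takes $\Ot(r)$ applications of $B_a^{-1}$, $N_a$, $V$ and $V^T$, and a constant number of dense operations of order $\Ot(r)$. The time is $\Ot(rT(\rho_a)+r^\omega)$.

\emph{Precision.} Every matrix named above has norm $n^{O(1)}$. This includes $B_i^{-1}$, since $B_i\succeq\rho_i^2/2$. Let $\epsilon_i$ be the error in the computed pair $X_i,Y_i$. The initial step gives $\epsilon_a\le n^{O(1)}\eta$. The right side of~\eqref{eq:key} is affine in $X_i$ and $Y_i$, so $\epsilon_{i+1}\le n^{O(1)}(\epsilon_i+\eta)$ as long as $\epsilon_i\le1$. There are at most $\log n$ rounds. Hence the final error is $n^{O(\log n)}\eta$, which is below $n^{-c}$ when $C$ is large enough.
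\end{proof}

\subsection{Inverse of a Sparse Matrix}

\begin{theorem}\label{thm:sparse}
Let $A$ be a real $n\times n$ matrix with $m$ nonzero entries, $\|A\|\le1$ and $\|A^{-1}\|\le n^{c}$. For every $1\le r\le n$, the inverse of $A$ can be computed in time
\[
\Ot(\Theta\,nm+r^\omega),\qquad\text{where}\quad\Theta=1+\frac1n\sum_{j>r}\frac1{\sigma_j(A)} .
\]
In particular, it can be computed in $\Ot(\kb\,nm)$ time without fast matrix multiplication.
\end{theorem}

\begin{proof}
Pass to the symmetric matrix $H=\left[\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right]$ and double $r$. Pad $H$ with an identity block so that its order is a power of two, and round $r$ up to a power of two. This changes $n,m,r$ and the bound $\Theta$ by constant factors. If now $r>n/2$, use dense inversion.

Otherwise apply Lemma~\ref{lem:main} with $N=nH$ and $E_\rho=0$. For $\rho\le n$ we have $\rho^2I\preceq M_\rho\preceq2n^2I$. So Lemma~\ref{lem:iter}, with $P=2n^2I$ and $K=2n/\rho$, gives $T(\rho)=\Ot(nm/\rho)$. Every term of the sum in Lemma~\ref{lem:main} is then
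\[
2^i\,T(2^i/\Theta)=\Ot(\Theta\,nm),
\]
and there are at most $\log n$ terms. For $r=1$ all dense operations have polylogarithmic order.
\end{proof}

The algorithm uses $A$ only through $\Ot(\Theta n)$ products of $A$ and $A^T$ with vectors. It does not need to know $\Theta$. We can double a guess, abort on overflow, and test the output $X$ by applying $I-AX$ to $O(\log n)$ random sign vectors. The same applies to $\kh$ below.

For positive definite $A$, the terms $1/\sigma_j$ can be replaced by $1/\sqrt{\sigma_j}$. To see this, run the proof of Lemma~\ref{lem:main} with $N=nA^{1/2}$, $E_\rho=0$ and $G=N^{-2}$. Identity~\eqref{eq:key} becomes $GR=B_i^{-1}(R+\rho_i^2S_i^TX_i^TR)$, and every step uses only $N^2=n^2A$.

Theorems~\ref{thm:random} and~\ref{thm:sparse} give the following.

\begin{corollary}
Let $A$ be any symmetric matrix with $m$ nonzero entries and $\|A\|\le1/2$, and let $\gamma,\delta\ge n^{-O(1)}$. In either model of Theorem~\ref{thm:random}, with probability at least $1-\delta$ over the choice of $H$, its inverse can be computed in $\Ot(nm/(\gamma\delta))$ time.
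\end{corollary}

\subsection{Inverse of a Power Law Matrix}\label{sec:heavy}

In the last proof, the first rounds multiply by the whole matrix about $n$ times. For $\alpha<2$ this is too slow. We now arrange that the block spanned by the first $s$ vertices is used only about $s$ times. The scaling of Lemma~\ref{lem:scale} makes this possible. It gives that block norm at most $s$, so by~\eqref{eq:equiv} the block can be dropped from any system regularized at level $\rho\ge s$.

\begin{theorem}\label{thm:degree}
Let $H$ be symmetric and nonsingular, with $\|H\|\le1$ and $\kh=\kh(H)\le n^c$. For every $1\le r\le n$, the inverse of $H$ can be computed in time
\[
n^{o(1)}\big(\kh\,D(r)+(\kh r)^\omega\big).
\]
In particular, it can be computed in time $n^{o(1)}\,\kh\sum_ii\,d_i$.
\end{theorem}

\begin{proof}
Pad $H$ with a trailing identity block so that $n$ is a power of two. This changes $\kh$ and $D(r)$ by constant factors. Put $\Theta=\kh$, and let $r'$ be the least power of two with $r'\ge\Theta r$. If $r'>n/2$, use dense inversion.

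Otherwise let $N=\Omega H\Omega$, and let $E_\rho$ be the leading block of $N$ of order $\min(n,\lfloor\rho\rfloor)$. By Lemma~\ref{lem:scale} this is a splitting, and Lemma~\ref{lem:main} applies with the parameters $r'$ and $\Theta$. It uses only values $\rho=2^i/\Theta$ in the range $[r,n)$. We claim that in this range
\begin{equation}\label{eq:T}
\rho\,T(\rho)\le n^{o(1)}D(r).
\end{equation}
Then every term in Lemma~\ref{lem:main} is $2^iT(\rho)=\Theta\rho\,T(\rho)\le n^{o(1)}\Theta D(r)$. As $H^{-1}=\Omega N^{-1}\Omega$, the first bound follows.

To prove~\eqref{eq:T}, note that every nonzero entry of $N_\rho$ has a row or column index larger than $\rho$. So a product with $N_\rho$ takes time $\tau(\rho)=\Ot(n+\sum_{i>\rho}d_i)$. For $r\le\rho<n$ this gives $\rho\,\tau(\rho)=\Ot(D(r))$.

Let $h=\lceil\sqrt{\log n}\,\rceil$ and $\Lambda=2^h$. By~\eqref{eq:equiv},
\[
\frac{1}{9\Lambda^2}M_{\Lambda\rho}\preceq M_\rho\preceq9M_{\Lambda\rho}.
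\]
We apply $M_\rho^{-1}$ by Lemma~\ref{lem:iter} with $P=9M_{\Lambda\rho}$ and $K=9\Lambda$, and we apply $M_{\Lambda\rho}^{-1}$ recursively. The recursion stops when $\rho\ge n$, because then $N_\rho=0$ and $M_\rho=\rho^2I$. Its depth is at most $h$. Each level asks for an accuracy higher by a factor of $n^{O(1)}$, so all accuracies remain $2^{-O(\log^2n)}$.

Consequently, there is $L=\log^{O(1)}n$ such that $T(\rho)\le L\Lambda\,(\tau(\rho)+T(\Lambda\rho))$ for $r\le\rho<n$. In terms of $f(\rho)=\rho\,T(\rho)$ this reads
\[
f(\rho)\le\Ot(\Lambda D(r))+L\,f(\Lambda\rho).
\]
For $n\le\rho<\Lambda n$ we have $f(\rho)=\Ot(\Lambda n^2)$. Hence $f(\rho)=\Ot(L^h\Lambda D(r))$. Since $L^h\Lambda=2^{O(\sqrt{\log n}\log\log n)}$, this proves~\eqref{eq:T}.

For the second bound take $r=1$, and note that $\sum_ii\,d_i\ge n^2/2$. If $\kh\le n$, then $\kh^\omega\le\kh n^2$. If $\kh>n$, dense inversion is fast enough.
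\end{proof}

Combining this with Lemma~\ref{lem:plb} and Theorem~\ref{thm:random}, we obtain the result for power law networks.

\begin{corollary}\label{cor:plb}
A spectrally bounded matrix whose graph is PLB with exponent $\alpha$ can be inverted in $n^{e(\alpha)+o(1)}$ time, which is $n^{2+o(1)}$ for $\alpha\ge3/2$. For every symmetric matrix $A$ with $\|A\|\le1/2$ and a PLB graph, this applies to $A-zI$ for all but a $1/\log n$ fraction of $z\in[-1/2,1/2]$.
\end{corollary}

For $\alpha\ge3/2$ we can take $r=1$. The algorithm then only sorts the vertices by degree, and does not need to know $\alpha$ or $t$.

\subsection{Spectral Projectors and Determinants}

We express these quantities through a few resolvents, in the manner of~\cite{HHT}.

\begin{corollary}\label{cor:eigen}
Let $H$ be a symmetric matrix that satisfies the assumptions of Theorem~\ref{thm:sparse} or Theorem~\ref{thm:degree}. Within the time bound of that theorem we can compute the orthogonal projector onto the span of the eigenvectors with negative eigenvalues, the exact number of negative eigenvalues, and $\det H$ with relative error $n^{-c}$.
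\end{corollary}

\begin{proof}
For $y>0$ let
\[
H_y=\frac1{\sqrt{1+y^2}}\begin{bmatrix}H&yI\\yI&-H\end{bmatrix}.
\]
The square of $H_y$ consists of two diagonal blocks equal to $(H^2+y^2)/(1+y^2)$. For $|x|\le1$ we have $x^2\le(x^2+y^2)/(1+y^2)\le1$. Hence $\|H_y\|\le1$ and $|H_y|^{-1}\preceq\operatorname{diag}(|H|^{-1},|H|^{-1})$. Place the two copies of vertex $i$ at positions $2i-1$ and $2i$, and double $r$. Then all parameters in both theorems grow by at most constant factors. So we can invert $H_y$ within the stated time. For $y\le n^{O(1)}$, the blocks of the inverse give us $H(H^2+y^2)^{-1}$ and $y(H^2+y^2)^{-1}$.

Let $y_j=e^{jh}$ for $j\in\mathbb Z$, where $0<h\le1$. For $x\ne0$ put $u=\ln|x|$, and define
\[
\phi(x)=\frac{2h}\pi\sum_j\frac{xy_j}{x^2+y_j^2},\qquad
\psi(x)=h\sum_j\Big(\frac{y_j^2}{1+y_j^2}-\frac{y_j^2}{x^2+y_j^2}\Big).
\]
Then $\psi(\pm1)=0$, and a direct calculation gives
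\[
\phi(x)=\sign(x)\,\frac h\pi\sum_j\sech(jh-u),\qquad
\frac{d\psi}{du}=\frac h2\sum_j\sech^2(jh-u).
\]
The Fourier transforms of $\sech$ and $\sech^2$ are $\pi\sech(\pi\xi/2)$ and $\pi\xi/\sinh(\pi\xi/2)$. By Poisson summation, $|\phi(x)|$ and $d\psi/du$ both equal $1+O(h^{-1}e^{-\pi^2/h})$.

Take $h=1/(C\log n)$ for a large constant $C$. For $n^{-O(1)}\le|x|\le1$, the values $\phi(x)$ and $\psi(x)$ then approximate $\sign x$ and $\ln|x|$ with any prescribed inverse polynomial error. The terms of both sums decay geometrically for $|jh|>|u|$, so we may keep only the $O(\log^2n)$ terms with $|jh|\le C\log n$.

Thus $O(\log^2n)$ inversions, each run with a larger constant in place of $c$, give $\sign H$ and $\ln|H|$. The projector is $(I-\sign H)/2$. Rounding its trace gives the number of negative eigenvalues, and hence the sign of the determinant. Finally, $\ln|\det H|=\tr\ln|H|$.
\end{proof}

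\end{document}
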